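\documentclass[12pt,reqno]{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Sums of many dilates: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Shakan's theorem that
$$|\lambda_1 \cdot A + \ldots + \lambda_k \cdot A| \geq (|\lambda_1| + \ldots + |\lambda_k|)|A| - C(\lambda_1,\ldots,\lambda_k)$$
whenever $\lambda_1,\ldots,\lambda_k$ are coprime integers and $A\subset\Z$ is finite. For nonzero $\lambda_i$ and all sufficiently large $A$, the proof gives the constant $(k-1)(\lambda_1\cdots\lambda_k)^2$.
\end{abstract}

\section{Introduction}

For sets of integers $A$, $B$ and an integer $\lambda$, write
$$A+B=\{a+b : a\in A,\ b\in B\},\qquad \lambda\cdot A=\{\lambda a : a\in A\}.$$
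Integers $\lambda_1,\ldots,\lambda_k$ are called coprime if their greatest common divisor is $1$. Our purpose is to give a simpler proof of the following theorem.

\begin{thm}[Shakan \cite{Sh}]\label{main}
Given coprime integers $\lambda_1,\ldots,\lambda_k$, there is a constant $C$ such that every finite set $A\subset\Z$ satisfies
$$|\lambda_1 \cdot A + \ldots + \lambda_k \cdot A| \geq (|\lambda_1| + \ldots + |\lambda_k|)|A| - C.$$
\end{thm}

Zero coefficients affect neither side, so we assume throughout that there are none. Put
$$L(A)=\lambda_1 \cdot A + \ldots + \lambda_k \cdot A,\qquad S=|\lambda_1|+\ldots+|\lambda_k|,\qquad \Lambda=|\lambda_1\cdots\lambda_k|.$$
Our argument allows $C=(k-1)\Lambda^{4S^4}$ for all $A$, and $C=(k-1)\Lambda^2$ once $|A|$ is large enough in terms of the $\lambda_i$. The first exponent is worse than the exponent $(k-1)(S^2+1)$ obtained in \cite{Sh}. The second cannot be lowered in general, since Balog and Shakan \cite{BS} exhibit arbitrarily large sets with $|A+q\cdot A|=(q+1)|A|-\lfloor (q+1)^2/4\rfloor$.

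If $A$ consists of $n$ consecutive integers, then $L(A)$ has diameter $S(n-1)$, so
\begin{equation}\label{interval}
|L(A)|\leq S|A|-(S-1).
\end{equation}
The coefficient of $|A|$ in Theorem \ref{main} is therefore sharp.

Bukh \cite{Bu} proved the inequality with $o(|A|)$ in place of $C$. A bounded error was obtained for various pairs of coefficients in \cite{CHS, DCS, HR, Lj}, for all positive coprime pairs in \cite{BS}, and in general in \cite{Sh}. The corresponding problem for linear transformations of $\Z^d$ was studied by Conlon and Lim \cite{CL} and by Yan \cite{Y1, Y2}. The main theorem of \cite{Y2} contains Theorem \ref{main} as the case $d=1$. The tools used there include Freiman's theorem, a H\"older--Brascamp--Lieb inequality and a profinite limit.

The proof in \cite{Sh} is elementary. Its core consists of two lemmas on the distribution of the rescaled residue classes of $A$, followed by an induction on the coefficient of $|A|$ in which each step has four cases. We replace this core with a single statement: if $|L(A)|/|A|$ is nearly minimal, then the residues of $A$ to one fixed modulus are closed under averaging with weights $\lambda_1,\ldots,\lambda_k$. Such a set of residues is periodic, and the theorem then follows by double counting.

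Several ingredients come from earlier work. Passing to a reduced set, and applying a known linear bound to each residue class, are ideas of \cite{BS}. The numbers $g_i$ and $g$ below, and the induction on $k$ through an inequality of Gyarmati, Matolcsi and Ruzsa \cite{GMR}, are from \cite{Sh}. For two summands, the closest relatives of Lemma \ref{closed} and Proposition \ref{mainprop} are in \cite[Section 4]{CL} and \cite[Section 3]{Y1}, where one also shows that the occupied classes are large and that a set of residues which does not grow is a union of cosets. No result of these papers is assumed in our proof.

\section{Proof of Theorem \ref{main}}

We induct on $k$. If $k=1$, then $\lambda_1=\pm1$ and $C=0$ works. Let $k\geq2$, so that $S\geq 2$, and define
$$\sigma=\lambda_1+\ldots+\lambda_k,\qquad g_i=\gcd\{\lambda_j : j\neq i\},\qquad g=\gcd\{\lambda_i\lambda_j : i\neq j\}.$$
Each $g_i$ divides $g$. A prime factor of $g$ divides all but exactly one of the $\lambda_i$, so it does not divide $\sigma$. Hence $\sigma$ is invertible modulo $g^2$.

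Let $L_i(B)=\sum_{j\neq i}\lambda_j\cdot B$. The induction hypothesis, applied to the coprime integers $\lambda_j/g_i$ with $j\neq i$, gives a constant $D\geq0$ such that
\begin{equation}\label{IH}
|L_i(B)|\geq\frac{S-|\lambda_i|}{g_i}|B|-D
\end{equation}
for all $i$ and all finite $B\subset\Z$.

We write $A(t,m)=A\cap(t+m\Z)$, and we let $R$ denote the image of $A$ in $\Z/g^2\Z$. Call $A$ \emph{periodic} if $R+g=R$. We treat periodic sets first, using the following inequality.

\begin{lem}[Gyarmati, Matolcsi, Ruzsa \cite{GMR}]\label{GMR}
Let $X_1,\ldots,X_k\subset\Z$ be finite and nonempty, and put $Y=\sum_j X_j$ and $Y_i=\sum_{j\neq i}X_j$. Then
$$(k-1)|Y|\geq|Y_1|+\ldots+|Y_k|-1.$$
\end{lem}

\begin{proof}
Translate so that each $X_i$ has minimum $0$. Let $x_i=\max X_i$ and $c_i=x_1+\ldots+x_i$, with $c_0=0$. Keep the elements of $Y_i$ that are at most $c_{i-1}$, and add $x_i$ to the others. This maps $Y_i$ injectively into $Y\setminus(c_{i-1},c_i]$, so $|Y_i|\leq|Y|-|Y\cap(c_{i-1},c_i]|$. Now sum over $i$, noting that the $k$ intervals cover $Y\setminus\{0\}$.
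\end{proof}

\begin{lem}\label{periodic}
If $A$ is periodic, then $|L(A)|\geq S|A|-C_0$, where $C_0=g^2(kD+1)/(k-1)$.
\end{lem}

\begin{proof}
Fix $t\in R$ and let $X_j=(\lambda_j\cdot A)\cap(\lambda_jt+g^2\Z)$. These sets are nonempty, and their sum lies in $L(A)\cap(\sigma t+g^2\Z)$. For $j\neq i$ we have $g_i\mid\lambda_j$, and so $X_j\supset\lambda_j\cdot A(t,g^2/g_i)$. Thus $\sum_{j\neq i}X_j$ contains $L_i(A(t,g^2/g_i))$, and Lemma \ref{GMR} and \eqref{IH} give
$$(k-1)\,|L(A)\cap(\sigma t+g^2\Z)|\geq\sum_{i=1}^k\frac{S-|\lambda_i|}{g_i}\,|A(t,g^2/g_i)|-kD-1.$$
Sum this over $t\in R$. The classes $\sigma t$ are distinct. Each $a\in A$ belongs to $A(t,g^2/g_i)$ for exactly $g_i$ residues $t$ modulo $g^2$. All of these are congruent to $a$ modulo $g$, so they lie in $R$ by periodicity. Therefore
$$(k-1)|L(A)|\geq\sum_{i=1}^k(S-|\lambda_i|)|A|-g^2(kD+1)=(k-1)(S|A|-C_0),$$
as required.
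\end{proof}

Call $A$ \emph{reduced} if the differences of its elements generate $\Z$. Any finite set with at least two elements has the form $x+d\cdot A$ with $A$ reduced and $d\geq1$, and $|L(x+d\cdot A)|=|L(A)|$. We always have $\sigma\cdot A\subset L(A)$. For a reduced set, the reverse inclusion modulo $g^2$ forces periodicity.

\begin{lem}\label{closed}
If $A$ is reduced and $L(A)\subset\sigma\cdot A+g^2\Z$, then $A$ is periodic.
\end{lem}

\begin{proof}
Work in $\Z/g^2\Z$ and put $\mu_i=\lambda_i\sigma^{-1}$. Then $\mu_1+\ldots+\mu_k=1$ and $\mu_1\cdot R+\ldots+\mu_k\cdot R\subset R$. Given $x,a\in R$, choose $a$ in the $i$th summand and $x$ in all the others to get $x+\mu_i(a-x)\in R$. Repeating this with an index $j\neq i$, and with the new point in place of $a$, gives
$$x+\pi(a-x)\in R,\qquad\text{where }\pi=\mu_i\mu_j.$$
Since $g\mid\lambda_i\lambda_j$, we have $\pi^2=0$, so $1-\pi$ is a unit. The subset $(1-\pi)\cdot R+\pi a$ of $R$ thus has $|R|$ elements, and hence
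$$(1-\pi)\cdot R=R-\pi a\qquad\text{for every }a\in R.$$
The left side does not depend on $a$. So the group $H=\{y : R+y=R\}$ contains $\pi(a-b)$ for all $a,b\in R$. As $A$ is reduced, $H$ contains $\pi$, and hence $\sigma^2\pi=\lambda_i\lambda_j$. This holds for all $i\neq j$, so $g\in H$.
\end{proof}

It remains to see that nearly extremal sets satisfy the inclusion in Lemma \ref{closed}. The idea is as follows. For such a set, a large residue class of $L(A)$ must come from a large residue class of $A$. In turn, large classes of $A$ produce large classes of $L(A)$ to a finer modulus. Four rounds of this lead from the modulus $1$ to the modulus $g^2$. Put $\delta=1/(2S^3)$.

\begin{prop}\label{mainprop}
Let $0\leq v\leq S$ and $K\geq0$ be such that
\begin{equation}\label{linear}
|L(B)|\geq v|B|-K\qquad\text{for all finite }B\subset\Z.
\end{equation}
Let $A\subset\Z$ be finite and nonempty, with $|L(A)|\leq(v+\delta)|A|-g^2K$. Then $|A(t,g^2)|\geq|A|/(16S^4)$ whenever $\sigma t\in L(A)+g^2\Z$. In particular, $L(A)\subset\sigma\cdot A+g^2\Z$.
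\end{prop}

\begin{proof}
For a positive divisor $m$ of $g^2$, let
$$h(m)=\min\{|A(t,m)| : t\in\Z,\ \sigma t\in L(A)+m\Z\},$$
and fix $t$ attaining the minimum. We estimate $N=|L(A)\cap(\sigma t+m\Z)|$ from both sides.

As $r$ runs over the residues modulo $m$, the subsets $L(A(r,m))$ of $L(A)$ lie in the distinct classes $\sigma r+m\Z$. Applying \eqref{linear} to those with $r\not\equiv t$ gives
$$N\leq|L(A)|-v\big(|A|-h(m)\big)+g^2K\leq S\,h(m)+\delta|A|.$$

Next write $\sigma t\equiv\lambda_1a_1+\ldots+\lambda_ka_k\pmod m$ with all $a_i\in A$. Fix $j$ and put $m'=m/\gcd(m,\lambda_j)$. Replacing $a_j$ by any element of $A(a_j,m')$ preserves the congruence, so $N\geq|A(a_j,m')|$. This is at least $h(m')$, because $\sigma a_j\in L(A)$. We conclude that
$$h\big(m/\gcd(m,\lambda_j)\big)\leq S\,h(m)+\delta|A|.$$

Start from $m=g^2$ and use this inequality with $j=1,1,2,2$ in turn. Since $g^2\mid\lambda_1^2\lambda_2^2$, we arrive at the modulus $1$. As $S\geq2$, this yields
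$$|A|=h(1)\leq S^4h(g^2)+(1+S+S^2+S^3)\,\delta|A|\leq S^4h(g^2)+\tfrac{15}{16}|A|,$$
which is the stated bound. The inclusion follows because every element of $L(A)$ is congruent modulo $g^2$ to some $\sigma t$, and $A(t,g^2)$ is then nonempty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v$ and $K$ be as in Proposition \ref{mainprop}. By Lemmas \ref{closed} and \ref{periodic}, a reduced set to which the proposition applies has $|L(A)|\geq S|A|-C_0$. Hence every finite $A\subset\Z$ with $|A|\geq2$ satisfies
\begin{equation}\label{min}
|L(A)|\geq\min\big\{S|A|-C_0,\ (v+\delta)|A|-g^2K\big\}.
\end{equation}
Now let
$$u=\liminf_{n\to\infty}\ \min_{|A|=n}\frac{|L(A)|}{n}.$$
Clearly $u\geq1$, and $u\leq S$ by \eqref{interval}. By the definition of $u$, the bound \eqref{linear} holds with $v=u-\delta/2$ and some $K$. Then \eqref{min} gives $u\geq\min\{S,u+\delta/2\}$, so $u=S$. Thus $v+\delta>S$, and \eqref{min} proves the theorem with $C=\max\{C_0,g^2K,S\}$, where the last term covers $|A|\leq1$.
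\end{proof}

We finish by justifying the two values of $C$ given in the introduction; this is not needed for Theorem \ref{main}. Both follow by induction on $k$, the case $k=1$ being trivial. Since $g\mid\lambda_ig_i$, the coefficients used in \eqref{IH} satisfy $\prod_{j\neq i}|\lambda_j/g_i|\leq\Lambda/g$. Also, for $e\geq0$,
\begin{equation}\label{const}
D=(k-2)(\Lambda/g)^e\quad\text{gives}\quad C_0\leq(k-1)g^2(\Lambda/g)^e.
\end{equation}

\emph{Large sets.} We may assume that $A$ is reduced and $|L(A)|\leq S|A|$. If $|A|\geq g^2C/\delta$, then Proposition \ref{mainprop} applies with $v=S$ and $K=C$. So $A$ is periodic, and each set to which \eqref{IH} is applied in Lemma \ref{periodic} has at least $|A|/(16S^4)$ elements. For large $|A|$ the induction hypothesis therefore permits $e=2$ in \eqref{const}, and we get $|L(A)|\geq S|A|-(k-1)\Lambda^2$.

\emph{All sets.} Here the induction hypothesis permits $e=4S^4$. The bound \eqref{linear} is trivial for $v=0$ and $K=(k-1)(\Lambda/g)^e$. By \eqref{min} and \eqref{const}, we may replace $(v,K)$ by $(v+\delta,g^2K)$ as long as $v+\delta\leq S$. Singletons cause no trouble, since $g^2K\geq(k-1)\Lambda\geq S-1$. After $2S^4$ replacements we have $v=S$ and $K=(k-1)\Lambda^{4S^4}$.

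\end{document}
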